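\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bodies with holonomic section volume functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume $A_E(\xi,t)$ of the section of a bounded semialgebraic set $E\subset\R^n$ by the hyperplane $\{x\cdot\xi=t\}$ is, piecewise in $t$, a solution of a linear differential equation with polynomial coefficients. We prove the converse. A bounded measurable set whose section function satisfies such equations for a set of directions of positive measure is semialgebraic up to a null set. In fact, one sufficiently general direction is enough. Nothing is assumed about the boundary of the set or about the dependence of the equations on $\xi$. We also prove a local converse of the Picard--Fuchs theorem: a connected real analytic convex hypersurface of positive curvature is algebraic if and only if the volumes of its small sections satisfy Fuchsian equations in $t$ whose monodromy has algebraic eigenvalues.
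\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $E\subset\R^n$, $n\ge2$, be a bounded measurable set. For $\xi\in S^{n-1}$ and $t\in\R$ put
$$X(\xi,t)=\{x\in\R^n: x\cdot\xi=t\},\qquad A_E(\xi,t)=\Vol_{n-1}\big(E\cap X(\xi,t)\big).$$
For every $\xi$, the \emph{section function} $A_E(\xi,\cdot)$ is integrable and has compact support.

Several theorems recognize a body from the form of its section function. A smooth convex body for which $A_K(\xi,\cdot)$ is a polynomial on its support is an ellipsoid of odd dimension \cite{A1,KMY}; an even-dimensional analogue is proved in \cite{AKRY}. Agranovsky \cite{A} showed that a smooth strictly convex body is an ellipsoid if
\begin{equation}\label{E:root}
q(\xi)A_K^m(\xi,t)+p(\xi,t)=0
\end{equation}
with nonzero polynomials $p,q$. There, as in Arnold's problem on integrable bodies, the first step is to show that the boundary is algebraic. That step uses the polynomial dependence of the equation on $\xi$, and without this dependence algebraicity of the boundary is taken as a hypothesis \cite[Remark 1.4]{A}.

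All these section functions belong to one class.

\begin{definition}
A function $\varphi\in L^1(\R)$ is \emph{holonomic} if finitely many points divide $\R$ into intervals, on each of which $\varphi$ coincides almost everywhere with a solution of a nontrivial equation
$$q_r(t)\varphi^{(r)}+\dots+q_1(t)\varphi'+q_0(t)\varphi=0$$
with polynomial coefficients.
\end{definition}

Piecewise algebraic functions are holonomic. For instance, \eqref{E:root} gives the first order equation $mp\,\partial_tA_K=(\partial_tp)A_K$. More generally, the section functions of any bounded semialgebraic set are holonomic, although they are usually transcendental. We ask the converse question: \emph{which sets have holonomic section functions?}

\subsection{Main results}
Call a subset of $S^{n-1}$ \emph{thick} if it is not contained in a countable union of proper algebraic subsets of $S^{n-1}$. Sets of positive measure and sets of second category are thick. For $n=2$, every uncountable set is thick.

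\begin{theorem}\label{T:global}
For a bounded measurable set $E\subset\R^n$ the following are equivalent:
\begin{enumerate}
\item $E$ differs from a semialgebraic set by a set of measure zero;
\item $A_E(\xi,\cdot)$ is holonomic for every $\xi\in S^{n-1}$;
\item $A_E(\xi,\cdot)$ is holonomic for a thick set of directions $\xi$.
\end{enumerate}
\end{theorem}

The orders, the degrees and the coefficients of the equations in (3) may depend on $\xi$ arbitrarily.

\begin{remark}
The proof shows that a single direction suffices, provided that the ratios $\xi_1/\xi_n,\dots,\xi_{n-1}/\xi_n$ are algebraically independent over the countable field generated by the moments $\int_Ex^\alpha dx$. It also applies to densities: a bounded compactly supported function whose Radon transform is holonomic in a thick set of directions is real analytic outside an algebraic hypersurface (Proposition \ref{P:density}).
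\end{remark}

\begin{remark}
Under the Fourier transform in $t$, linear equations with polynomial coefficients go to equations of the same kind. So $E$ is semialgebraic, up to a null set, exactly when the restriction of $\widehat{\chi_E}$ to almost every line through the origin satisfies such an equation. Theorem \ref{T:global} also shows that the algebraicity of $\partial K$ assumed in \cite[Remark 1.4]{A} holds automatically.
\end{remark}

Theorem \ref{T:global} uses the whole interval of parallel hyperplanes which meet the set. Our second theorem uses only hyperplanes close to tangent ones.

Let $K\subset\R^n$ be a closed convex set with interior points, possibly unbounded, and let $h_K$ be its support function. Let $M$ be an open part of $\partial K$ which is a $C^\infty$ hypersurface with positive Gauss curvature, and let $\nu(M)\subset S^{n-1}$ be the open set of its outer normals. For $\xi\in\nu(M)$ and $t<h_K(\xi)$ close to $h_K(\xi)$, the number $A_K(\xi,t)$ depends only on $M$.

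Recall that a linear equation with polynomial coefficients is \emph{Fuchsian} if all its singular points, including $\infty$, are regular singular points.

\begin{definition}
We call $\xi\in\nu(M)$ a \emph{Picard--Fuchs direction} if, on some interval $(h_K(\xi)-\varepsilon,h_K(\xi))$, the function $A_K(\xi,\cdot)$ satisfies a Fuchsian equation all of whose monodromy operators have algebraic eigenvalues.
\end{definition}

Such equations are satisfied by algebraic functions, logarithms, polylogarithms, complete elliptic integrals, and in general by the periods of any one-parameter family of algebraic varieties. The family need not be related to $M$.

\begin{theorem}\label{T:local}
Let $K$ and $M$ be as above.
\begin{enumerate}
\item If $M$ lies in an algebraic hypersurface, then every $\xi\in\nu(M)$ is a Picard--Fuchs direction.
\item If the Picard--Fuchs directions form a set of second category, then a nonempty open subset of $M$ lies in an algebraic hypersurface. If, moreover, $M$ is connected and real analytic, then all of $M$ does.
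\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ of Theorem \ref{T:global} and part (1) of Theorem \ref{T:local} are known. The new statements are their converses.

\subsection{Motivation and comments}
By Newton's lemma, the area cut off from a smooth oval by a line is not an algebraic function of the line. Arnold \cite[1987-14, 1988-13, 1990-27]{Ar} asked what happens in higher dimensions. Vassiliev \cite{V15} proved that even-dimensional spaces contain no smooth algebraically integrable bodies. Recently Shan \cite{Sh} proved that in odd dimensions the only smooth convex ones are ellipsoids. See \cite{ABKVY} for a survey, and \cite{A2} for hypersurfaces whose small sections have polynomial volumes.

The proofs in \cite{A,Sh,V15} rest on the fact that the section volumes of an algebraic body are periods. They therefore continue to the complex domain with finite-dimensional monodromy and satisfy differential equations. The same fact underlies algorithms for computing volumes \cite{LMS,O}. Our theorems say that these differential equations characterize algebraic bodies. Thus algebraicity of the boundary can be read from the dependence of the sections on $t$ alone, whether the volumes themselves are algebraic or transcendental.

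The closest converse statements that we know are the inverse Abel theorems \cite{Gr,HP,Co}. They concern sums over finite intersections of an analytic set with a moving plane, and assume rational or algebraic dependence on all the parameters of the plane. In another direction, an algebraic boundary can be recovered from moments when its algebraicity is known beforehand \cite{LP}.

We use several classical devices. The moment conditions for the Radon transform are applied to related problems in \cite{A1,A}, and recurrences for the moments of holonomic functions of one variable appear in \cite{Ba}. Lemma \ref{L:integration} is the contour deformation argument behind Nilsson's theorem \cite{Ni}, without growth conditions. Lemma \ref{L:fuchs} is a multiplicity estimate of the kind studied in \cite{BB}. Deducing algebraicity from a linear bound on orders of vanishing is the method of auxiliary polynomials; see \cite{Bo}.

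\section{The outline of the proof}

For Theorem \ref{T:global}, we rewrite a differential equation for $A_E(\xi,\cdot)$ as a linear relation between the moments $\int_E(x\cdot\xi)^kdx$. The moments are polynomials in $\xi$, so the equations can be chosen to depend polynomially on $\xi$. It follows that the Fantappi\`e transform of $\chi_E$ continues analytically along all paths which avoid an algebraic hypersurface. This property survives integration over a segment. We invert the Radon transform by integrating over the faces of a cube, and so represent $\chi_E$ as a sum of boundary values of $2n$ functions with the same property. Hence $\chi_E$ is locally constant outside an algebraic hypersurface.

In Theorem \ref{T:local} the moments of the body are not available. We use instead the integrals $\Phi_P$ of polynomials $P$ over the boundaries of small sections. They are obtained from the section function by differentiation in $\xi$ and integration in $t$. The arithmetic hypothesis prevents the character of the monodromy from varying with $\xi$. As a result, the branches of $\Phi_P$ span a space whose dimension is bounded independently of $P$, and they grow at infinity at most like $t^{\deg P+c}$. So $\Phi_P$ is zero or has order of vanishing $O(\deg P)$ at a tangent hyperplane. A count of dimensions gives a polynomial $P\neq0$ for which $\Phi_{P^2}$ vanishes to a higher order. Then $\Phi_{P^2}\equiv0$, and positivity shows that $P$ vanishes on a piece of $M$.

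\section{Preparations}

\subsection{Holonomic functions}

\begin{lemma}\label{L:distr}
A real function $\varphi\in L^1(\R)$ is holonomic if and only if $L\varphi=0$ on $\R$, in the sense of distributions, for a nonzero differential operator $L$ with real polynomial coefficients.
\end{lemma}

\begin{proof}
Finitely many nonzero operators with polynomial coefficients have a nonzero common left multiple. If $\varphi$ is holonomic, such a multiple sends $\varphi$ to a distribution with finite support, which is annihilated by a nonzero polynomial. Taking the real or the imaginary part, we obtain a real operator. Conversely, a distribution solution is a classical one away from the zeros of the leading coefficient.
\end{proof}

\subsection{The known implications}\label{S:known}
Let $E$ be bounded and semialgebraic. Up to a null set, it is a finite disjoint union of bounded sets $\{f_1>0,\dots,f_m>0\}$ with polynomials $f_i$. The characteristic function of such a set satisfies a holonomic system, and so does its integral with respect to any $n-1$ orthogonal coordinates \cite[Sections 2, 3]{O}. In one variable this means that the integral is annihilated by a nonzero operator with polynomial coefficients. This gives $(1)\Rightarrow(2)$ in Theorem \ref{T:global}. The implication $(2)\Rightarrow(3)$ is trivial.

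Next, let $M$ lie in a complex algebraic hypersurface $Z$, and fix $\xi\in\nu(M)$. Write $X_t$ for the complexification of $X(\xi,t)$. Outside a finite set of $t\in\C$, the pairs $(X_t,X_t\cap Z)$ form a locally trivial bundle. For $t<h_K(\xi)$ close to $h_K(\xi)$, the section $K\cap X(\xi,t)$ defines a class in $H_{n-1}(X_t,X_t\cap Z;\mathbb Z)$. The integral of the volume form over this class is $A_K(\xi,t)$; see \cite{V02}.

The integrals over all classes span a finite-dimensional space of multivalued functions of $t$. They have at most power growth at the singular points, by the regularity theorem for periods \cite{Ni,De}. Hence they form the solution space of a Fuchsian equation. Its monodromy is a quotient of a representation by integer matrices, so its eigenvalues are algebraic. This gives Theorem \ref{T:local}(1).

\subsection{Functions with algebraic ramification}
Let $G$ be holomorphic in a domain $\mathcal U\subset\C^m$. We say that $G$ has \emph{algebraic ramification} if there is an algebraic hypersurface $\Sigma$ such that the germs of $G$ at the points of $\mathcal U\setminus\Sigma$ continue analytically along all paths in $\C^m\setminus\Sigma$. No condition is imposed on the growth or on the number of branches.

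The set $\mathcal U\setminus\Sigma$ is connected, so it is enough to check the property in one small ball. The hypersurface $\Sigma$ can always be enlarged. The property passes to derivatives, and to compositions with polynomial maps whose image is not contained in $\Sigma$.

For a nonzero polynomial $p(s,y)$, where $s\in\C$ and $y\in\C^m$, there is a nonzero polynomial $\delta_p(y)$ such that
\begin{equation}\label{E:fibration}
\{(s,y):p(s,y)\ne0,\ \delta_p(y)\ne0\}\longrightarrow\{y:\delta_p(y)\neq0\}
\end{equation}
is a locally trivial bundle. One takes the product of the leading coefficient of $p$ in $s$ and the discriminant of its square-free part. Over $\{\delta_p\neq 0\}$ the distinct roots of $p(\cdot,y)$ move continuously and do not collide.

\begin{lemma}\label{L:integration}
Let $G(s,y)$ be holomorphic in a connected neighborhood of $[-1,1]\times\{y_0\}$ and have algebraic ramification. Then
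$$I(y)=\int_{-1}^1G(s,y)\,ds$$
has algebraic ramification in a neighborhood of $y_0$.
\end{lemma}

\begin{proof}
We may assume that $G$ is defined on $\Omega\times B$, where $\Omega\subset\C$ is a convex neighborhood of $[-1,1]$ and $B$ is a ball centered at $y_0$. Enlarge the hypersurface $\Sigma=\{p=0\}$ of $G$ so that it contains the hyperplanes $s=\pm1$.

Take $y_1\in B$ with $\delta_p(y_1)\ne0$. Choose a closed contour $\gamma\subset\Omega\setminus[-1,1]$ which goes once around the segment and avoids the roots of $p(\cdot,y_1)$. By Cauchy's formula, for $y$ near $y_1$,
$$I(y)=\frac1{2\pi i}\oint_\gamma H(s,y)\,ds,\qquad H(s,y)=G(s,y)\log\frac{s+1}{s-1}.$$
The function $H$ is single-valued along $\gamma$ and continues along all paths in the complement of $\Sigma$.

Let $y(\lambda)$, $0\le\lambda\le1$, be a path in $\{\delta_p\ne0\}$ starting at $y_1$. By \eqref{E:fibration}, $\gamma$ can be included in a continuous family of closed curves $\gamma_\lambda$ which avoid the roots of $p(\cdot,y(\lambda))$. Continuing $H$ along this homotopy, we obtain a branch $H_\lambda$ along $\gamma_\lambda\times\{y(\lambda)\}$. It is single-valued along this curve by the monodromy theorem. The integral $\frac1{2\pi i}\oint_{\gamma_\lambda}H_\lambda(s,y)\,ds$ is holomorphic for $y$ near $y(\lambda)$. By Cauchy's theorem, the integrals for nearby values of $\lambda$ agree. They give the continuation of $I$ along the path.
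\end{proof}

\section{Analytic extension of the Fantappi\`e transform}

In this section $f$ is a bounded real measurable function supported in a closed ball $B_0\subset\R^n$. For $\xi\in\R^n$, denote by $f_\xi$ the image of the measure $f\,dx$ under the map $x\mapsto x\cdot\xi$. For $|\xi|=1$, its density is the Radon transform of $f$ in the direction $\xi$. We assume that this density is holonomic for a thick set of directions.

\subsection{Moment conditions}

\begin{lemma}\label{L:moments}
There is a nonzero operator $L=\sum_{i,j=0}^Dc_{ij}(\xi)\,t^i\partial_t^j$, with polynomials $c_{ij}$, such that $Lf_\xi=0$ for all $\xi\in\R^n$.
\end{lemma}

\begin{proof}
The moment $M_k(\xi)=\int f(x)(x\cdot\xi)^kdx$ is a homogeneous polynomial of degree $k$. Put
$$m_{k;ij}(\xi)=\langle t^i\partial_t^jf_\xi,t^k\rangle=(-1)^j\frac{(k+i)!}{(k+i-j)!}\,M_{k+i-j}(\xi),$$
where the right hand side is zero if $j>k+i$. A compactly supported distribution is determined by its moments. Hence, for fixed $\xi$ and numbers $c_{ij}$, the equation $\sum c_{ij}t^i\partial_t^jf_\xi=0$ is equivalent to
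\begin{equation}\label{E:system}
\sum_{i,j=0}^Dc_{ij}\,m_{k;ij}(\xi)=0,\qquad k=0,1,2,\dots
\end{equation}

Let $Z_D\subset S^{n-1}$ be the set of $\xi$ for which \eqref{E:system} has a nonzero solution. It is the common zero set of the minors of order $(D+1)^2$ of the matrix $(m_{k;ij})$. These minors are homogeneous polynomials, whose coefficients lie in the field generated by the moments of $f$.

By Lemma \ref{L:distr}, the union of the sets $Z_D$ is thick. So $Z_D=S^{n-1}$ for some $D$, and then all the minors vanish identically. Therefore \eqref{E:system} has a nonzero solution over the field $\R(\xi)$. It remains to clear denominators.
\end{proof}

\subsection{Complexification}
The Fantappi\`e transform
$$F(\xi,t)=\int\frac{f(x)\,dx}{t-x\cdot\xi}$$
is holomorphic on the open set
$$\mathcal D=\{(\xi,t)\in\C^n\times\C:\ t\ne x\cdot\xi\ \text{ for all }x\in B_0\}.$$
This set is connected, because its fiber over each $\xi$ is the complement of a compact convex subset of $\C$.

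\begin{lemma}\label{L:F}
The function $F$ has algebraic ramification.
\end{lemma}

\begin{proof}
For real $\xi$, the function $F(\xi,\cdot)$ is the Cauchy transform of $f_\xi$. The Cauchy transform commutes with $\partial_t$. It commutes with multiplication by $t^i$ up to a polynomial of degree less than $i$. Hence Lemma \ref{L:moments} gives $\partial_t^DLF=0$ for real $\xi$, and by the uniqueness theorem on all of $\mathcal D$. Write this equation as
\begin{equation}\label{E:ODE}
q(\xi,t)\,\partial_t^rF+\sum_{j<r}q_j(\xi,t)\,\partial_t^jF=0,
\end{equation}
with polynomial coefficients and $q\not\equiv0$. Let $\Sigma=\{q(\xi,t)\delta_q(\xi)=0\}$.

Let $\mathcal B$ be the set of germs, in all the variables, obtained as follows. Start from the germ of $F$ at $(\xi,T)$, where $\delta_q(\xi)\neq0$ and $T>0$ is large, and continue it along a path in $(\{\xi\}\times\C)\setminus\Sigma$.

Take a small ball $B\subset\{\delta_q\ne0\}$. For large $T$, the set $B\times\{T\}$ lies in $\mathcal D\setminus\Sigma$, so the initial values $\partial_t^jF(\xi,T)$ are holomorphic in $B$. Solutions of a linear equation depend holomorphically on parameters and initial values. Therefore, by \eqref{E:ODE}, $F$ extends to the universal covering of $(B\times\C)\setminus\Sigma$. The bundle \eqref{E:fibration} is trivial over $B$, so the germs of this extension are exactly the elements of $\mathcal B$ lying over $B$.

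Thus elements of $\mathcal B$ continue along paths in $(B\times\C)\setminus\Sigma$ and remain in $\mathcal B$. Every path in $\C^{n+1}\setminus\Sigma$ is a finite concatenation of such paths.
\end{proof}

\section{End of the proof of Theorem \ref{T:global}}

\begin{proposition}\label{P:density}
Let $f$ be a bounded real measurable function on $\R^n$ with compact support, whose Radon transform is holonomic in a thick set of directions. Then there is an algebraic hypersurface $\Delta$ such that $f$ coincides almost everywhere on $\R^n\setminus\Delta$ with a real analytic function.
\end{proposition}

\begin{proof}
The function $F$ is homogeneous of degree $-1$ in $(\xi,t)$, so the hypersurface $\Sigma$ of Lemma \ref{L:F} can be replaced by any of its dilates. We may therefore assume that it contains none of the hyperplanes $\xi_j=\pm1$.

Let $Q_{j,\pm}$ be the face $\{\xi_j=\pm1\}$ of the cube $[-1,1]^n$. Its points are $\xi=\xi(s)$, where $s\in[-1,1]^{n-1}$ is the list of the other coordinates. Put
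$$U_{j,\pm}(z)=\int_{Q_{j,\pm}}(\partial_t^{n-1}F)(\xi,z\cdot\xi)\,ds .$$
This function is holomorphic in a connected neighborhood of the convex set
$$Y_{j,\pm}=\{z\in\C^n:\ \pm\operatorname{Im}z_j>0,\ \ z_k\in\R\text{ for }k\ne j\}.$$
Indeed, $\operatorname{Im}(z\cdot\xi)>0$ for $z\in Y_{j,\pm}$ and $\xi\in Q_{j,\pm}$.

The image of the polynomial map $(s,z)\mapsto(\xi(s),z\cdot\xi(s))$ is the hyperplane $\xi_j=\pm1$. So the integrand has algebraic ramification as a function of $(s,z)$. Applying Lemma \ref{L:integration} $n-1$ times, we find that $U_{j,\pm}$ has algebraic ramification. Let $\Delta\subset\C^n$ be the union of the $2n$ corresponding hypersurfaces.

For $\varepsilon>0$ consider
$$f_\varepsilon(x)=(2\pi)^{-n}\int_{\R^n}\widehat f(k)\,e^{ix\cdot k-\varepsilon\max_j|k_j|}\,dk .$$
By Plancherel's theorem, $f_\varepsilon\to f$ in $L^2$ as $\varepsilon\to0$. In the cone over $Q_{j,\pm}$ write $k=\rho\xi$, so that $dk=\rho^{n-1}d\rho\,ds$ and $\max_l|k_l|=\rho$. For $\operatorname{Im}w>0$ we have
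$$\int_0^\infty\rho^{n-1}e^{i\rho w}d\rho=(n-1)!\,i^nw^{-n}.$$
Apply this with $w=x\cdot\xi+i\varepsilon-y\cdot\xi$ and integrate against $f(y)\,dy$. Since $x\cdot\xi+i\varepsilon=(x\pm i\varepsilon e_j)\cdot\xi$ on $Q_{j,\pm}$, we obtain
\begin{equation}\label{E:inversion}
f_\varepsilon(x)=\frac{(-1)^{n-1}i^n}{(2\pi)^n}\sum_{j,\pm}U_{j,\pm}(x\pm i\varepsilon e_j).
\end{equation}

Let $x_0\in\R^n\setminus\Delta$, and let $B\subset\C^n$ be a ball centered at $x_0$ and disjoint from $\Delta$. The set $B\cap Y_{j,\pm}$ is convex and nonempty. By the monodromy theorem, $U_{j,\pm}$ extends from this set to a holomorphic function on $B$. Hence the right hand side of \eqref{E:inversion} converges, uniformly near $x_0$, to a real analytic function. This function equals $f$ almost everywhere near $x_0$.
\end{proof}

Now let $E$ satisfy condition (3) of Theorem \ref{T:global}, and take $f=\chi_E$. A continuous function which is almost everywhere equal to $0$ or $1$ is locally constant. Thus $E$ is, up to a null set, a union of connected components of $\R^n\setminus\Delta$. There are finitely many components and each is semialgebraic \cite[Theorem 2.4.5]{BCR}. Theorem \ref{T:global} is proved.

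\section{Moments of small sections}

We turn to Theorem \ref{T:local}(2). Put $d=n-1$. Near any of its points, in suitable orthonormal coordinates $(x,y)\in\R^d\times\R$, the hypersurface $M$ is the graph $y=\psi(x)$ of a smooth function with positive definite Hessian, and $K$ lies above the graph. For $\eta$ in a small ball $U\subset\R^d$, let $x(\eta)$ be the minimum point of $\psi(x)-\eta\cdot x$, and let $g(\eta)$ be the minimal value. We consider the hyperplanes
$$y=\eta\cdot x+g(\eta)+\tau,\qquad \eta\in U,\quad 0<\tau<\tau_0,$$
where $\tau_0$ is small. The volume of the corresponding section of $K$ is $\sqrt{1+|\eta|^2}\,a(\eta,\tau)$, where
$$a(\eta,\tau)=\Vol_d\{x:\ \psi(x)-\eta\cdot x-g(\eta)\le\tau\}.$$

For fixed $\eta$, the variable $\tau$ is an affine function of $t$. So the Picard--Fuchs property of a direction is the same property of $a(\eta,\cdot)$ near $\tau=0$. Countably many such charts cover $\nu(M)$. We fix one in which the set $G\subset U$ of Picard--Fuchs directions is of second category.

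For a polynomial $P(x,y)$, define $\Phi_P(\eta,\tau)$ by
\begin{equation}\label{E:Phi}
\int\Phi_P(\eta,\tau)\varphi(\tau)\,d\tau=\int P(x,\psi(x))\,\varphi\big(\psi(x)-\eta\cdot x-g(\eta)\big)\,dx
\end{equation}
for $\varphi\in C_c^\infty(0,\tau_0)$. Thus $\Phi_P$ is the integral of $P$, with a positive weight, over the boundary of the section. It is smooth on $U\times(0,\tau_0)$, and $\Phi_1=\partial_\tau a$.

\begin{lemma}\label{L:relations}
With $g_i=\partial g/\partial\eta_i$, we have
\begin{align}
\partial_\tau\Phi_{x_iP}&=(\partial_{\eta_i}-g_i\partial_\tau)\Phi_P,\label{E:x}\\
\Phi_{yP}&=(\tau+g)\Phi_P+\sum_i\eta_i\Phi_{x_iP}.\label{E:y}
\end{align}
If $P$ is real and $P(x,\psi(x))=O(|x-x(\eta_0)|^k)$, then for all $l\geq0$
\begin{equation}\label{E:order}
\partial_\tau^l\Phi_{P^2}(\eta_0,\tau)=O(\tau^{k-1-l}),\qquad\tau\to0+.
\end{equation}
If $P$ is real and $\Phi_{P^2}(\eta_0,\tau)=0$ for all small $\tau$, then $P$ vanishes on $M$ near the point over $x(\eta_0)$.
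\end{lemma}

\begin{proof}
Differentiating \eqref{E:Phi} in $\eta_i$ gives
$$\int\varphi\,\partial_{\eta_i}\Phi_P\,d\tau=-\int(\Phi_{x_iP}+g_i\Phi_P)\,\varphi'\,d\tau ,$$
which is \eqref{E:x}. Formula \eqref{E:y} holds because $y=\tau+g+\eta\cdot x$ on the section.

By the Morse lemma, there are smooth coordinates $z$ near $x(\eta_0)$ in which $\psi(x)-\eta_0\cdot x-g(\eta_0)=|z|^2$. Write $dx=J(z)\,dz$ with $J>0$, and let $\widetilde P(z)=P(x,\psi(x))$. Then, for small $\tau$,
$$\Phi_{P^2}(\eta_0,\tau)=\tfrac12\,\tau^{d/2-1}\int_{S^{d-1}}(\widetilde P^2J)(\sqrt\tau\,\theta)\,d\theta .$$
The integral is a smooth even function of $\sqrt\tau$, hence a smooth function of $\tau\ge0$, and it is $O(\tau^k)$. This gives \eqref{E:order}. The last assertion follows because the integrand is nonnegative.
\end{proof}

\section{Monodromy and growth of the moments}

\subsection{A smooth family of equations}

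\begin{lemma}\label{L:family}
After replacing $U$ by a smaller ball, there are a number $\tau_*\in(0,\tau_0)$, smooth functions $s_1\equiv0,\ s_2,\dots,s_p:U\to\C$ with pairwise distinct values, and operators
$$L_\eta=\sum_{l=0}^rq_l(\eta,\tau)\,\partial_\tau^l,$$
whose coefficients are polynomials in $\tau$ of bounded degree depending smoothly on $\eta$, with the following properties.
\begin{enumerate}
\item $L_\eta a(\eta,\cdot)=0$ on $(0,\tau_*]$, and this interval contains none of the points $s_j(\eta)$.
\item The roots of $q_r(\eta,\cdot)$ are among the points $s_j(\eta)$ and have constant multiplicities. Each $L_\eta$ is Fuchsian.
\item The character of the monodromy representation of $L_\eta$ does not depend on $\eta$.
\end{enumerate}
\end{lemma}

In (3), the fundamental groups of the punctured planes are identified with the group $\Gamma=\pi_1(\mathcal X)$, where
$$\mathcal X=\{(\eta,\tau)\in U\times\C:\ \tau\ne s_j(\eta),\ j=1,\dots,p\}.$$
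This is possible because $\mathcal X$ is a bundle over the ball $U$. The group $\Gamma$ is free on $p$ generators.

\begin{proof}
For $\eta\in G$, the function $a(\eta,\cdot)$ is analytic on some interval $(0,\varepsilon)$. Take the operator of least order which annihilates it there, normalized to have coprime polynomial coefficients. Its solutions are solutions of the given Fuchsian equation. So it is Fuchsian, and its monodromy has algebraic eigenvalues.

There are $r$, $D$ and a rational $\varepsilon>0$ such that the following set $G_1\subset G$ is of second category: the function $a(\eta,\cdot)$ is analytic on $(0,\varepsilon)$, its minimal operator has order $r$, and the largest degree of the coefficients of this operator is $D$. Shrinking $U$, we may assume that $G_1$ is of second category in every nonempty open subset of $U$. This property survives all further shrinking.

Let $\mathcal L$ be the finite-dimensional space of operators of order at most $r$ with coefficients of degree at most $D$. Let $\mathcal K_\eta\subset\mathcal L$ consist of those which annihilate $a(\eta,\cdot)$ on $(0,\varepsilon)$. For $\eta\in G_1$, the space $\mathcal K_\eta$ is the line spanned by the minimal operator. The condition $\mathcal K_\eta\ne0$ is closed, by compactness of the unit sphere of $\mathcal L$. So it holds on all of $U$.

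Fix $\eta_1\in G_1\cap U$. Choose $\dim\mathcal L-1$ points $\tau_i\in(0,\varepsilon)$ for which the linear conditions $(La)(\eta_1,\tau_i)=0$ on $L\in\mathcal L$ are independent. For $\eta$ near $\eta_1$, the conditions $(La)(\eta,\tau_i)=0$ define a line which depends smoothly on $\eta$. This line contains $\mathcal K_\eta$, and so equals it. Let $L_\eta$ be a smooth generator of this line.

Pass to a ball on which the degree of $q_r(\eta,\cdot)$ is maximal. Then pass to a ball on which the number of distinct roots of $\tau q_r(\eta,\tau)$ is maximal. These roots $s_j(\eta)$ have constant multiplicities. They are smooth, since a root of multiplicity $\mu$ is a simple root of the derivative of order $\mu-1$. Shrinking the ball once more, we find $\tau_*<\varepsilon$ as in (1).

By Fuchs' criterion, $L_\eta$ is Fuchsian if and only if, for all $l$, the coefficient $q_l$ vanishes to order at least $\mu-r+l$ at each root of $q_r$ of multiplicity $\mu$, and $\deg q_l\le\deg q_r-r+l$. These closed conditions hold on the dense set $G_1$. This proves (2).

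Let $\rho_\eta$ be the monodromy representation of $L_\eta$. The traces $\tr\rho_\eta(\gamma)$ are continuous in $\eta$, and they are algebraic for $\eta\in G_1$.

The character of an $r$-dimensional representation of $\Gamma$ is determined by its values on the words of length at most $2r^2$ in the generators and their inverses. Indeed, for two such representations $\rho$ and $\rho'$, the algebra spanned by $(\rho\oplus\rho')(\Gamma)$ has dimension at most $2r^2$, so these words span it. The difference $\tr\rho-\tr\rho'$ is a linear form on this algebra.

Therefore only countably many characters occur for $\eta\in G_1$. One of them occurs on a set which is dense in some ball. By continuity it occurs everywhere in that ball, and (3) follows.
\end{proof}

\subsection{Analytic extension and growth}
Let $\widetilde{\mathcal X}$ be the universal covering of $\mathcal X$, with a fixed lift of $U\times(0,\tau_*]$. We consider smooth functions on $\widetilde{\mathcal X}$ which are holomorphic in $\tau$. For $c\ge1$ and $N\ge0$, let $\mathcal C_{N,c}$ be the space of such functions $w$ for which, on every branch and for every multi-index $\beta$,
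\begin{equation}\label{E:class}
\begin{aligned}
\partial_\eta^\beta\big[w(\eta,s_j(\eta)+u)\big]&=O(|u|^{-c}),&&u\to0,\quad j=1,\dots,p,\\
\partial_\eta^\beta w(\eta,\tau)&=O(|\tau|^{N+c}),&&\tau\to\infty .
\end{aligned}
\end{equation}
The estimates are required to hold locally uniformly in $\eta$, and uniformly in each sector of bounded opening. The implied constants may depend on $\beta$ and on the branch.

\begin{lemma}\label{L:growth}
After shrinking $U$, there is $c$ such that, for every polynomial $P$ of degree at most $N$, the function $\Phi_P$ extends to an element of $\mathcal C_{N,c}$.
\end{lemma}

\begin{proof}
Solving $L_\eta a=0$ with initial values at $\tau_*$ extends $a$ to $\widetilde{\mathcal X}$, smoothly in $\eta$. Near $s_j$, put $u=\tau-s_j(\eta)$ and $v=(a,u\partial_ua,\dots,(u\partial_u)^{r-1}a)$. By Lemma \ref{L:family}(2),
$$u\,\partial_uv=B(\eta,u)\,v,$$
where the matrix $B$ is smooth in $\eta$ and holomorphic in a fixed disc around $u=0$. After shrinking $U$ and the disc, $\|B\|\le c_0$ for some $c_0$.

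Gronwall's inequality along rays gives $v=O(|u|^{-c_0})$. Differentiating the system in $\eta$ and using induction, we obtain
$$\partial_\eta^\beta v=O\big(|u|^{-c_0}\,\big|\log|u|\big|^{|\beta|}\big).$$
The same argument applies at infinity. Hence $\Phi_1=\partial_\tau a\in\mathcal C_{0,c}$ for some $c$.

Suppose that $w=\Phi_P\in\mathcal C_{N,c}$. By \eqref{E:x}, the function $\Phi_{x_iP}$ extends to $\widetilde{\mathcal X}$ as
$$\Phi_{x_iP}=-g_iw+W+b(\eta),\qquad W(\eta,\tau)=\int_{\tau_*}^\tau\partial_{\eta_i}w(\eta,\sigma)\,d\sigma,$$
where $b$ is smooth. At infinity, the $\eta$-derivatives of $W$ are $O(|\tau|^{N+1+c})$.

Near $s_j$, put $\widetilde w(\eta,u)=w(\eta,s_j(\eta)+u)$, and define $\widetilde W$ in the same way. By the chain rule,
$$\partial_u\widetilde W=\partial_{\eta_i}\widetilde w-(\partial_{\eta_i}s_j)\,\partial_u\widetilde w .$$
Therefore, for a fixed small $u_0$,
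$$\widetilde W(\eta,u)=\int_{u_0}^u\partial_{\eta_i}\widetilde w(\eta,\sigma)\,d\sigma-(\partial_{\eta_i}s_j)\,\widetilde w(\eta,u)+\widetilde b(\eta),$$
with a smooth function $\widetilde b$. All $\eta$-derivatives of the right hand side are $O(|u|^{-c})$, with the same $c$. Thus $\Phi_{x_iP}\in\mathcal C_{N+1,c}$.

By \eqref{E:y}, also $\Phi_{yP}\in\mathcal C_{N+1,c}$. The lemma follows by induction on the degree of a monomial and by linearity.
\end{proof}

\subsection{The number of independent branches}

\begin{lemma}\label{L:rank}
There is $R$ such that, for every polynomial $P$ and every $\eta\in U$, the branches of $\Phi_P(\eta,\cdot)$ span a space of dimension at most $R$ over $\C$.
\end{lemma}

\begin{proof}
The group algebra $\mathcal A=\C[\Gamma]$ acts on functions on $\widetilde{\mathcal X}$ through deck transformations. This action commutes with $\partial_\eta$, with $\partial_\tau$, and with multiplication by functions on $\mathcal X$. Extend the common character $\chi$ of the representations $\rho_\eta$ linearly to $\mathcal A$, and put
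$$\mathfrak j=\{e\in\mathcal A:\ \chi(ee')=0\ \text{ for all }e'\in\mathcal A\}.$$
This is a two-sided ideal. It contains $\ker\rho_\eta$, so it has finite codimension.

For $e\in\mathfrak j$, all positive powers of $\rho_\eta(e)$ have trace zero. Thus $\rho_\eta(\mathfrak j)$ is an algebra of nilpotent $r\times r$ matrices. Such an algebra is strictly triangular in some basis, so $\rho_\eta(\mathfrak j^r)=0$ for every $\eta$. In other words, the ideal $\mathfrak j^r$, which does not depend on $\eta$, annihilates the function $a$. It therefore annihilates all derivatives of $a$.

By \eqref{E:x},
$$\partial_\tau^{|\alpha|}\Phi_{x^\alpha}=\prod_i(\partial_{\eta_i}-g_i\partial_\tau)^{\alpha_i}\,\partial_\tau a .$$
Hence, for $e\in\mathfrak j^r$, the function $e\Phi_{x^\alpha}$ is a polynomial in $\tau$. It is single-valued, so it is annihilated by the augmentation ideal $\mathfrak i$, which is spanned by the elements $\gamma-1$, $\gamma\in\Gamma$. Put $\mathfrak b=\mathfrak i\cap\mathfrak j$. Then $\mathfrak b^{r+1}$ annihilates every $\Phi_{x^\alpha}$, and by \eqref{E:y} it annihilates every $\Phi_P$.

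It remains to check that $R=\dim\mathcal A/\mathfrak b^{r+1}$ is finite. The algebra $\mathcal A$ is finitely generated and $\mathfrak b$ has finite codimension, so $\mathfrak b$ is finitely generated as a left ideal. The products of $k$ of its generators generate the left ideal $\mathfrak b^k$. Hence each $\mathfrak b^k/\mathfrak b^{k+1}$ is a finitely generated module over the finite-dimensional algebra $\mathcal A/\mathfrak b$, and $R<\infty$.
\end{proof}

\section{End of the proof of Theorem \ref{T:local}}

\subsection{The upper bound for the order of vanishing}

\begin{lemma}\label{L:fuchs}
Let $S\subset\C$ consist of $p$ points, one of which is $0$, and let $N,c\ge0$. Let $w\not\equiv0$ be a multivalued holomorphic function on $\C\setminus S$ whose branches span a space of dimension at most $R$. Assume that, in sectors, every branch is $O(|\tau-s|^{-c})$ at each $s\in S$ and $O(|\tau|^{N+c})$ at infinity. Assume also that one branch satisfies $w^{(l)}(\tau)=O(\tau^{\kappa-l})$ for all $l$, as $\tau\to0+$. Then
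$$\kappa\le RN+Rc+pR(c+R).$$
\end{lemma}

\begin{proof}
Choose a basis of the span of the branches which contains the distinguished branch, and let $W\not\equiv0$ be its Wronskian. Continuation along a loop multiplies $W$ by a constant, and $W$ has power growth at $S$ and at infinity. Hence
$$W=W_0(\tau)\prod_{s\in S}(\tau-s)^{\lambda_s},$$
where $W_0$ is a polynomial without roots in $S$.

Cauchy's estimates bound the derivatives of the branches. Expanding the determinant, we get
$$\operatorname{Re}\lambda_s\ge-R(c+R)\quad(s\in S),\qquad \operatorname{Re}\lambda_0\ge\kappa-R(c+R).$$
At infinity we get
$$\deg W_0+\sum_{s\in S}\operatorname{Re}\lambda_s\le R(N+c).$$
Combining these inequalities proves the lemma.
\end{proof}

\subsection{Proving that $M$ is algebraic}
Fix $\eta_0\in U$. Let $c$ and $R$ be given by Lemmas \ref{L:growth} and \ref{L:rank}, and fix an integer $C>1+Rc+pR(c+R)$. For $N\geq1$ put $k=2RN+C$.

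The real polynomials $P(x,y)$ of degree at most $N$ form a space of dimension $\binom{N+d+1}{d+1}$, which grows like $N^{d+1}$. The requirement
$$P(x,\psi(x))=O(|x-x(\eta_0)|^k)$$
imposes $\binom{k+d-1}{d}=O(N^d)$ linear conditions. So for large $N$ it is satisfied by some $P\ne0$.

Consider $w=\Phi_{P^2}(\eta_0,\cdot)$, and suppose that $w\not\equiv0$. By Lemmas \ref{L:growth} and \ref{L:rank} and by \eqref{E:order}, Lemma \ref{L:fuchs} applies to $w$, with $2N$ in place of $N$ and with $\kappa=k-1$. It gives
$$k-1\le2RN+Rc+pR(c+R),$$
contrary to the choice of $C$. Hence $w\equiv0$.

By Lemma \ref{L:relations}, the nonzero polynomial $P$ vanishes on a nonempty open subset of $M$. If $M$ is connected and real analytic, then $P$ vanishes on all of $M$. Theorem \ref{T:local} is proved.

\section{Concluding remarks}
\begin{itemize}
\item The equations in Theorem \ref{T:global} have to be linear. Consider a plane body bounded by an arc of $y=e^x$ and its chord. Its section functions are, piecewise, linear combinations of affine functions and of solutions $x(t)$ of $e^x-\eta x=t$. These solutions satisfy $(t+\eta x-\eta)x'=1$. So the section functions satisfy algebraic differential equations, but the body is not semialgebraic.

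\item In Theorem \ref{T:local}, hyperplanes close to tangent ones cannot be replaced by an arbitrary open set of hyperplanes. Let $n$ be odd, let $\|\cdot\|$ be any norm on $\R^{n-1}$, and let $K=\{\|x\|^2+y^2\le1\}$. For $|t|<1$, project the section by $y=\eta\cdot x+t$ to $\R^{n-1}$, and let $\rho$ be the radial function of the projection. The numbers $\rho(\theta)$ and $-\rho(-\theta)$ are the roots of
$$\big(\|\theta\|^2+(\eta\cdot\theta)^2\big)\rho^2+2t(\eta\cdot\theta)\rho+t^2-1=0 .$$
Hence $\rho(\theta)^{n-1}+\rho(-\theta)^{n-1}$ is a polynomial in $t$, and so is the volume of the section. The norm need not be algebraic.

\item The conclusion of Theorem \ref{T:local} cannot be improved from ``algebraic'' to ``quadric'', even when all bounded sections have polynomial volumes. In $\R^5=\R\times\R^2\times\R^2$ take
$$K=\Big\{(x_0,x,y):\ x_0\ge\sqrt{|x|^2+(1+w)^2}\Big\},\qquad w=\sqrt{1+|y|^2}.$$
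This Lorentzian analogue of the tubes in \cite{V20} is convex. Its boundary is real analytic, has positive curvature, and lies in an irreducible quartic. Lorentz transformations of $(x_0,x)$ reduce the bounded sections to those by $x_0=t+\eta\cdot y$ with $|\eta|<1$. Their volumes are proportional to
$$\int_{\{w-\eta\cdot y\le t-1\}}\big[(t+\eta\cdot y)^2-(1+w)^2\big]\,w\ \frac{dy}{w}.$$
This is the integral of a polynomial over a disc in the hyperbolic plane $w^2-|y|^2=1$. The disc has a fixed center, and the hyperbolic cosine of its radius is affine in $t$. So the integral is a polynomial in $t$. Thus the question on unbounded domains at the end of \cite{A} has non-quadric solutions if polynomial dependence is required only in $t$.

\item We do not know whether Theorem \ref{T:local}(2) holds for arbitrary linear equations with polynomial coefficients, as Theorem \ref{T:global} does. The algebraicity of the eigenvalues was used only to prove Lemma \ref{L:family}(3). The classification of non-convex algebraically integrable bodies is also not settled here.
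\end{itemize}

\end{document}
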